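\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\CG}{\mathcal G}
\newcommand{\CW}{\mathcal W}
\newcommand{\al}{{\boldsymbol\alpha}}
\newcommand{\be}{{\boldsymbol\beta}}
\newcommand{\ga}{{\boldsymbol\gamma}}
\newcommand{\et}{{\boldsymbol\eta}}
\newcommand{\e}{\mathrm e}
\let\ve=\mathbf
\DeclareMathOperator{\Res}{Res}
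\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Top}{Top}

\title[The denumerant and the growth of sumsets]
{Coefficients of Sylvester's Denumerant\\ and the Growth of Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a list $\al=[\alpha_1,\dots,\alpha_{N+1}]$ of positive integers less than $2^b$, Sylvester's denumerant $E(\al)(t)$ counts the non-negative integer solutions of $\sum\alpha_ix_i=t$. Baldoni, Berline, De Loera, Dutra, K\"oppe and Vergne showed that, for fixed $k$, the highest $k+1$ coefficients of this quasi-polynomial can be computed in polynomial time as step polynomials.

We give an algorithm in which $k$ is part of the input. Its running time is polynomial, with an absolute exponent, in $N$, $b$ and one counting invariant. The invariant is the largest number of residues taken by the sums $\sum\alpha_ix_i$, $0\le x_i\le b$, modulo the greatest common divisor of more than $N-k$ parts. It never exceeds $(b+1)^k$, so the time is at most $N^{O(1)}b^{O(k+1)}$. It can also stay polynomial up to $k=N$. For instance, the whole denumerant is computed in polynomial time when the set of parts has bounded doubling. For an arbitrary list of bit length $L$ it is computed in time $2^{O(\sqrt{L\log L})}$. We also prove a counting theorem of the same kind for systems of equations.
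\end{abstract}

\maketitle

\section{Introduction}

Let $\al=[\alpha_1,\dots,\alpha_{N+1}]$, $N\ge1$, be a list of positive integers, called the \emph{parts}, and put $n=N+1$. The \emph{denumerant} $E(\al)(t)$ is the number of $\ve x\in\N^n$ with $\sum_i\alpha_ix_i=t$. By a classical result of Cayley and Sylvester,
$$E(\al)(t)=\sum_{m=0}^N E_m(t)\,t^m$$
with periodic functions $E_m$. We write $\Top_kE(\al)$ for the sum of the terms with $m\ge N-k$. The periods may be exponential in the size of the input, so one asks for closed formulas for the $E_m$ instead of tables.

Evaluating $E(\al)(t)$ is $\#P$-hard, and the known efficient algorithms are of two kinds.

Those of the first kind fix a dimension. Barvinok's algorithm \cite{Bar94} treats fixed $N$. The main theorem of Baldoni, Berline, De Loera, Dutra, K\"oppe and Vergne \cite[Theorem~1.2]{BBDDKV} computes $\Top_kE(\al)$ in polynomial time for fixed $k$ and variable $N$. It followed results on general simplices \cite{Bar06,BBDKV}, and Xin and Zhang \cite{XZ23} later gave an algebraic version. The algorithm of \cite{BBDDKV} visits all sublists that omit at most $k$ parts, so the exponent of $N$ in its running time grows with $k$.

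Those of the second kind need small numbers. Xin and Zhang \cite{XZ24} compute the quasi-polynomial when the parts are bounded. For a given $t$, the algorithms of Dadush, D\"urr, Hamm, Schmidt and W\k{e}grzycki \cite{DDHSW} and of Kasyanov, Gribanov and Malyshev \cite{KGM} are nearly linear, respectively linear, in $\max\alpha_i$. Two mixed cases have been treated recently, again for a given $t$. Xin, Zhang and Zhang \cite{XZZ} allow a fixed number of large parts next to bounded ones. Tang, Xin and Zhang \cite{TXZ} allow parts presented as small combinations of two large numbers. Here is a simple family that, in general, satisfies none of these hypotheses.

\begin{example}\label{ex:quad}
Let $\alpha_i=\theta_0+\theta_1i+\theta_2i^2$ for $1\le i\le n$, where $n$ varies and the $\theta_j$ are positive integers written in binary. The parts are large and numerous, but they have few sums. Indeed, if $0\le x_i\le b$, then $\sum\alpha_ix_i$ is determined by $\sum x_i$, $\sum ix_i$ and $\sum i^2x_i$, so it takes at most $(n^3b+1)^3$ values.
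\end{example}

We show that having few sums is enough, and that this condition covers the cases of both kinds. Let $b\ge2$ be an integer with $\alpha_i<2^b$ for all $i$. For $0\le k\le N$, let $\CG_{>N-k}(\al)$ be the set of greatest common divisors of the sublists with more than $N-k$ entries. Define
$$V_k=\max_{f\in\CG_{>N-k}(\al)}\ \#\Bigl\{\,\sum_i\alpha_ix_i \bmod f\ :\ \ve x\in\{0,1,\dots,b\}^n\Bigr\}.$$
Let $V$ be the number of these sums before reduction modulo $f$, so that $V_k\le V$. In the language of coins, $V$ is the number of amounts that can be paid when each coin is used at most $b$ times.

We write $\{s\}=s-\lfloor s\rfloor$. A \emph{step linear function} is a function $c_0+\sum_ic_i\{r_it+s_i\}$ with rational $c_i,r_i,s_i$. A \emph{step polynomial} is a sum of products of such functions. The shifts $s_i$ are allowed in \cite{VW} but do not appear in \cite{BBDDKV}; Remark~\ref{rem:shift} explains how to remove them.

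Our results are the following.

\begin{enumerate}
\item The main result removes the hypothesis that $k$ is fixed.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $\al$, $b$ and $k\in\{0,\dots,N\}$, computes the coefficients of $\Top_kE(\al)(t)$ as step polynomials in
$$(N\,b\,V_k)^{O(1)}$$
bit operations. The exponent is an absolute constant. If $b\ge k$, the output can be multiplied out into monomials in fractional parts within the same bound.
\end{theorem}

An element of $\CG_{>N-k}(\al)$ divides all but at most $k$ parts. Hence $V_k\le(b+1)^k$, and for fixed $k$ we recover the polynomial bound of \cite{BBDDKV}. The algorithm does not factor integers, and it is given no information about the structure of the list.

\item Elementary estimates of $V_k$ give polynomial time for unbounded numbers of coefficients.

\begin{corollary}\label{cor:main}
Let $L$ be the sum of the bit lengths of the parts.
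\begin{enumerate}[\rm(a)]
\item For every list, $\Top_kE(\al)$ is computable in time $n^{O(1)}b^{O(k+1)}$. This is polynomial for $k=O(1+\log N/\log b)$.
\item If $s$ of the parts are at most $B$ and $k\le s+r$ with $r\ge0$, then $\Top_kE(\al)$ is computable in time $(nB)^{O(1)}b^{O(r+1)}$.
\item The whole quasi-polynomial $E(\al)$ is computable in polynomial time if $\al$ splits into a bounded number of sublists, each of one of two types:
\begin{itemize}
\item its set $A$ of parts satisfies $|A+A|\le K|A|$, with $K$ bounded;
\item its parts are integer combinations, with coefficients of size $L^{O(1)}$, of a bounded number of rational numbers.
\end{itemize}
\item For every list, $E(\al)$ is computable in time $2^{O(\sqrt{L\log L})}$. It is also computable in time $\sigma^{O(\log b)}$, where $\sigma$ is the number of distinct subset sums of $\al$.
\end{enumerate}
\end{corollary}

Part (c) includes Example~\ref{ex:quad} and the polynomial cases of \cite{XZ24,XZZ,TXZ}, although the specialized algorithms have much better exponents. Under bounded doubling, the problem of deciding whether $E(\al)(t)>0$ was studied by Randolph and W\k{e}grzycki \cite{RW}. Dhar, Randolph and W\k{e}grzycki \cite{DRW} solved it in randomized time $g(K)$ times a polynomial. Part (c) counts the solutions, for all $t$ at once, with an exponent depending on $K$.

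\item The method applies to any number of equations.

\begin{theorem}\label{thm:system}
Let $A\in\Z^{r\times n}$ have rank $r$, and suppose that $A\ve x=\ve0$, $\ve x\ge\ve0$ implies $\ve x=\ve0$. Let $b\ge2$ be such that all $r\times r$ minors of $A$ are less than $2^b$ in absolute value. For $\ve c\in\Z^r$, the number of $\ve x\in\N^n$ with $A\ve x=\ve c$ can be computed in time polynomial in the input size, $b$ and
$$V(A)=\#\bigl\{A\ve x:\ve x\in\{0,\dots,b\}^n\bigr\}.$$
Neither $r$ nor $n$ is fixed.
\end{theorem}
\end{enumerate}

From \cite{BBDDKV} we take the residue formula, the inclusion--exclusion over groups of roots of unity, and the interpretation of each term by lattice points in a cone. When $k$ is unbounded, there may be many groups and the cones may have dimension $N$. Section~\ref{sec:res} bounds the number of groups in terms of $V_k$. Section~\ref{sec:elim}, the main step, uses short linear relations among the parts to replace each cone by cones of dimension $O(\log V_k/\log b)$. Section~\ref{sec:cones} treats these cones.

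\section{The residue formula and the poset of poles}\label{sec:res}

In this section we write $\CG=\CG_{>N-k}(\al)$.

\subsection{Reduction to a single modulus}

We recall the reduction of \cite[\S2]{BBDDKV}. Let $F(z)=\prod_i(1-z^{\alpha_i})^{-1}$. For $t\ge0$ the residue theorem gives
$$E(\al)(t)=-\sum_\zeta\Res_{z=\zeta}z^{-t-1}F(z)\,dz,$$
where $\zeta$ runs over the poles of $F$. A pole of order $p$ contributes $\zeta^{-t}$ times a polynomial in $t$ of degree less than $p$. Thus $\Top_kE(\al)$ depends only on the poles of order greater than $N-k$.

Define integers $\mu(f)$, $f\in\CG$, by the triangular system
\begin{equation}\label{eq:mu}
\sum_{g\in\CG,\ f\mid g}\mu(g)=1\qquad(f\in\CG).
\end{equation}
Let $\zeta$ be a pole of order greater than $N-k$. Then $f_\zeta=\gcd\{\alpha_i:\zeta^{\alpha_i}=1\}$ belongs to $\CG$, and an element $g\in\CG$ satisfies $\zeta^g=1$ if and only if $f_\zeta\mid g$. Hence $\zeta$ is counted exactly once in
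$$\sum_{f\in\CG}\mu(f)E(\al,f)(t),\qquad\text{where}\quad E(\al,f)(t)=-\sum_{\zeta^f=1}\Res_{z=\zeta}z^{-t-1}F(z)\,dz.$$
By orthogonality of characters,
$$\Phi_{f,t}(\ve z):=\sum_{\substack{\ve x\in\N^n\\ \langle\al,\ve x\rangle\equiv t\ (\mathrm{mod}\ f)}}\ve z^{\ve x}
=\frac1f\sum_{\zeta^f=1}\frac{\zeta^{-t}}{\prod_i(1-\zeta^{\alpha_i}z_i)}.$$
Substituting $z=\zeta\e^\xi$ in the residues and expanding $\e^{-t\xi}$, we obtain, for $m\ge N-k$,
\begin{equation}\label{eq:Em}
E_m(t)=-\sum_{f\in\CG}\mu(f)\,f\,\res_{\xi=0}\frac{(-\xi)^m}{m!}\,\Phi_{f,t}(\e^{\alpha_1\xi},\dots,\e^{\alpha_n\xi}).
\end{equation}

\subsection{The size of the poset}

\begin{proposition}\label{prop:poset}
We have $|\CG|\le2nV_k^5$. The set $\CG$ and the function $\mu$ can be computed in time $(nbV_k)^{O(1)}$.
\end{proposition}

\begin{proof}
Every $f\in\CG$ divides some part. We fix a part and show that at most $2V_k^5$ elements $f\in\CG$ divide it. Let $p_1<p_2<\cdots$ be its prime divisors. There are fewer than $b$ of them, and $p_\nu>\nu$.

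For an integer $g$ put $J(g)=\{i:g\nmid\alpha_i\}$. An element $f\in\CG$ is the greatest common divisor of the parts that it divides, so it is determined by $J(f)$. Write $f=\prod p_\nu^{e_\nu}$ and $J_\nu=J(p_\nu^{e_\nu})$. Then $J(f)=\bigcup_\nu J_\nu$. Choose an inclusion-minimal set $S$ with $J(f)=\bigcup_{\nu\in S}J_\nu$.

For each $\nu\in S$ there is an index $i_\nu\in J_\nu$ lying in no other $J_{\nu'}$, $\nu'\in S$. The sums $\sum_{\nu\in S}x_\nu\alpha_{i_\nu}$ with $0\le x_\nu\le\nu$ are distinct modulo $f$. Indeed, modulo $p_\nu^{e_\nu}$ only the term $x_\nu\alpha_{i_\nu}$ remains, and $\alpha_{i_\nu}$ has additive order at least $p_\nu$. Therefore $\prod_{\nu\in S}(\nu+1)\le V_k$. In particular $|S|!\le V_k$, and the number of possible sets $S$ is at most
$$\sum_S\frac{V_k^2}{\prod_{\nu\in S}(\nu+1)^2}\le V_k^2\prod_{j\ge2}(1+j^{-2})<2V_k^2 .$$

For $\nu\in S$, let $c_\nu\ge1$ be the number of distinct $p_\nu$-adic valuations of the parts indexed by $J_\nu$. This number determines $J_\nu$, since these are the $c_\nu$ smallest valuations occurring in $\al$. Parts with distinct valuations below $e_\nu$ have distinct subset sums modulo $p_\nu^{e_\nu}$, so $2^{c_\nu}\le V_k$. Given $S$, the number of possibilities for $J(f)$ is thus at most
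$$(\log_2V_k)^{|S|}\le|S|!\,\e^{\log_2V_k}\le V_k^3 .$$
This proves the bound.

To list $\CG$, compute pairwise coprime integers $\pi>1$ such that every part is a product of their powers. This takes polynomial time by factor refinement \cite{BDS}. Every element of $\CG$ is also such a product. Start with $\gcd(\al)$. For each $f$ already found and each $\pi$, test whether $f\pi$ divides more than $N-k$ parts. If so, add the greatest common divisor of those parts to the list. If $g\in\CG$ is a proper multiple of $f$, then some $f\pi$ divides $g$, and the element so added is a proper multiple of $f$ dividing $g$. Hence all of $\CG$ is found. Finally, we solve \eqref{eq:mu} in decreasing order of $f$. The values satisfy $|\mu(f)|\le2^{|\CG|}$, so they have polynomial bit length.
\end{proof}

\begin{remark}
The largest length $\ell$ of a sublist with a common divisor greater than $1$ is $\max_\pi\#\{i:\pi\mid\alpha_i\}$, or $0$ if all parts equal $1$. So the prime factorizations assumed in \cite[Theorem~1.3]{BBDDKV} are not needed to locate the first non-constant coefficient.
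\end{remark}

\section{Partial fractions from short relations}\label{sec:elim}

We now work in a finite abelian group $G$ with $|G|<2^b$, given as a product of cyclic groups, and with a list $a_1,\dots,a_n$ of its elements. For the denumerant, $G=\Z/f\Z$ and $a_j=\alpha_j\bmod f$. Put
$$\phi(\ve x)=\sum_jx_ja_j\quad(\ve x\in\Z^n),\qquad \Lambda=\ker\phi,\qquad \Sigma_h=\phi(\{0,\dots,h\}^n),\qquad M=|\Sigma_b|.$$
In this section and the next, \emph{polynomial} means $(nbM)^{O(1)}$. Writing the coordinates in base $h+1$, we see that
\begin{equation}\label{eq:digits}
|\Sigma_{h'}|\le|\Sigma_h|^c\qquad\text{if $c$ is a positive integer and }h'<(h+1)^c.
\end{equation}

\subsection{Ordering the parts}

We shall need coefficients as large as a power of $n$, which may be much larger than $b$. Inequality \eqref{eq:digits} is too weak for this. However, after a suitable reordering, the $j$-th element can be used $(bj)^2$ times at polynomial cost. The ordering comes from a greedy argument of the type used by Erd\H os and Heilbronn \cite{EH}.

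\begin{lemma}\label{lem:greedy}
Let $\rho_j=\max(1,\lfloor j/b\rfloor)$. In polynomial time one can reorder the list so that $xa_j\in\Sigma_1-\Sigma_1$ for all $j$ and all integers $0\le x\le\rho_j$.
\end{lemma}

\begin{proof}
Let $S_0=\{0\}$ and $S_l=S_{l-1}\cup(S_{l-1}+a_l)$, where $a_l$ is chosen among the unused entries so as to maximize $|S_l|$. These sets lie in $\Sigma_1$, so the procedure takes polynomial time. Write $|S_l|=(1+\delta_l)|S_{l-1}|$. Since $0\le\delta_l\le1$, we have
$$2^{\delta_1+\dots+\delta_j}\le|S_j|<2^b.$$
Hence $\delta_l<b/j$ for some $l\le j$. Put $S=S_{l-1}$. The choice of $a_l$ gives $|(S+a_j)\setminus S|\le\delta_l|S|$. Translating $x$ times, we get
$$|(S+xa_j)\setminus S|\le x\delta_l|S|<|S|\qquad(0\le x\le j/b).$$
So $S+xa_j$ meets $S$, and $xa_j\in\Sigma_1-\Sigma_1$. The case $x=1$ is trivial.
\end{proof}

We keep this order from now on, and we put
$$\CW=\{\phi(\ve x):\ve x\in\Z^n,\ |x_j|\le(bj)^2\text{ for all }j\},\qquad W=|\CW|.$$

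\begin{proposition}\label{prop:W}
We have $W\le M^{16}$.
\end{proposition}

\begin{proof}
We first count sparse sums. Let $Y$ be the set of all $\phi(\ve x)$ such that $\ve x\in\N^n$ has fewer than $b$ non-zero entries and $x_j<bj$ for all $j$. Since $bj\le2b^2\rho_j$, Lemma~\ref{lem:greedy} shows that each element of $Y$ is a sum of $2b^3$ elements of $\Sigma_1-\Sigma_1$. Thus $Y$ lies in a translate of $\Sigma_{4b^3}$, and $|Y|\le M^4$ by \eqref{eq:digits}.

Order $\N^n$ by the weight $\omega(\ve x)=\sum_jx_j/j^4$, breaking ties lexicographically. This is a well-order compatible with addition. Call $\ve x$ \emph{minimal} if it is the least element of its fibre under $\phi$. Distinct minimal vectors have distinct images. If $\ve x$ is minimal and $\ve0\le\ve x'\le\ve x$ coordinatewise, then $\ve x'$ is minimal: a smaller $\ve x''$ in the fibre of $\ve x'$ would give the smaller vector $\ve x-\ve x'+\ve x''$ in the fibre of $\ve x$. A minimal vector with $s$ non-zero entries therefore gives $2^s$ distinct elements of $G$, so $s<b$. (This is the small-support argument of \cite{ES}.)

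A translate of $\CW$ consists of the $\phi(\ve x)$ with $0\le x_j\le2(bj)^2$. Such a vector has weight at most $2b^2\sum j^{-2}<4b^2$. So the minimal vector $\ve x^*$ of its fibre satisfies $x^*_j<4b^2j^4\le(bj)^4$. Write each $x_j^*$ with four digits in base $bj$. This gives four digit vectors, each coordinatewise at most $\ve x^*$. They are minimal, so they are determined by their images, and these images lie in $Y$. Hence there are at most $|Y|^4\le M^{16}$ possible vectors $\ve x^*$.
\end{proof}

\subsection{Free sets}

The following is a weighted form of the notion of a dissociated set. See \cite{Shk} for the relation between such sets and the growth of sumsets.

\begin{definition}
Let $h_j=bj^2$. A set $I\subseteq\{1,\dots,n\}$ is \emph{free} if $\phi$ is injective on the box $\{\ve x\in\N^I:x_j<h_j\}$. A \emph{short relation} on $I$ is a non-zero $\ve u\in\Lambda$, supported in $I$, with $|u_j|<h_j$ for all $j$.
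\end{definition}

A set is free exactly when it has no short relation. Subsets of free sets are free.

\begin{lemma}\label{lem:free}
A free set $I$ satisfies $|I|<b$ and $b^{|I|}\le W$. There are at most $3W$ free sets. If $I$ is free, one can test in polynomial time whether $I\cup\{j\}$ is free, and find a short relation on it if it is not.
\end{lemma}

\begin{proof}
The box of a free set embeds in $\CW$, so $b^{|I|}\le\prod_{j\in I}h_j\le W<2^b$. This gives the first assertion. It also bounds the number of free sets by
$$\sum_I\frac W{\prod_{j\in I}h_j}\le W\prod_{j\ge1}\Bigl(1+\frac1{2j^2}\Bigr)<3W.$$
The box of $I\cup\{j\}$ has at most $Wh_j$ points, so we can list their images and look for a repetition.
\end{proof}

\subsection{Eliminating denominators}

Consider the group algebra of $G$ over $\Q(z_1,\dots,z_n)$, with basis $[g]$, $g\in G$. Put $y_j=z_j[a_j]$. The element $1-y_j$ is invertible, because it divides the non-zero scalar $1-z_j^{|G|}$. For a set $I$ of indices we have
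$$\Phi^I:=\prod_{j\in I}\frac1{1-y_j}=\sum_{g\in G}\Phi^I_g\,[g],\qquad\text{where}\quad\Phi_g^I=\sum_{\ve x\in\N^I,\ \phi(\ve x)=g}\ve z^{\ve x}.$$
We omit the superscript when $I=\{1,\dots,n\}$. For $G=\Z/f\Z$, the function $\Phi_t$ is the function $\Phi_{f,t}$ of \eqref{eq:Em}.

Let $\ve u\in\Lambda$ be non-zero. Then $\ve y^{\ve u}=\ve z^{\ve u}$ is a scalar. By telescoping,
\begin{equation}\label{eq:tele}
1-\ve z^{\ve u}=\sum_{i:\,u_i\ne0}P_i\,(1-y_i),\qquad P_i=\frac{1-y_i^{u_i}}{1-y_i}\prod_{j>i}y_j^{u_j}.
\end{equation}
Here $P_i$ is a sum of $|u_i|$ terms $\pm\ve y^{\ve e}$, with $|e_j|\le|u_j|$ for all $j$ and $e_j=0$ for $j<i$. If $I$ contains the support of $\ve u$, it follows that
\begin{equation}\label{eq:pf}
\Phi^I=\frac1{1-\ve z^{\ve u}}\sum_{i:\,u_i\ne0}P_i\,\Phi^{I\setminus\{i\}}.
\end{equation}

\begin{example}\label{ex:rel}
If $a_3=a_1+a_2$, then $\ve u=(1,1,-1)$ gives
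$$\Phi^{\{1,2,3\}}=\frac{y_3^{-1}}{1-z_1z_2/z_3}\bigl(y_2\Phi^{\{2,3\}}+\Phi^{\{1,3\}}-\Phi^{\{1,2\}}\bigr).$$
\end{example}

Identities of this kind are classical in the theory of partition functions; see for instance \cite{SV}. Repeated use of \eqref{eq:pf} produces exponentially many terms. We show that, when the indices are introduced one at a time, the terms can be collected into polynomially many.

\begin{proposition}\label{prop:elim}
There are rational functions $c_{I,v}(\ve z)$ such that, for all $g\in G$,
\begin{equation}\label{eq:elim}
\Phi_g=\sum_{I\text{ free}}\ \sum_{v\in\CW}c_{I,v}\,\Phi^I_{g-v}.
\end{equation}
More precisely, one can construct in polynomial time a weighted acyclic directed graph with one source, whose sinks are labelled by pairs $(I,v)$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The function $c_{I,v}$ is the sum, over the paths from the source to $(I,v)$, of the products of the edge weights. It is zero if there is no such sink.
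\item Such a path has $n$ edges of weight $1$ and $n-|I|$ further edges. Their weights have the form $\pm\ve z^{\ve e}/(1-\ve z^{\ve u})$, where $\ve u$ is a short relation and $|e_j|<h_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
A vertex is a triple $(l,I,v)$, where $0\le l\le n$, $I\subseteq\{1,\dots,l\}$, the set $I\setminus\{l\}$ is free, and $v\in G$. Its \emph{value} is $[v]\,\Phi^{I\cup\{l+1,\dots,n\}}$. The source is $(0,\emptyset,0)$, of value $\Phi$. We construct only the vertices reachable from it. There are two kinds of edges.
\begin{itemize}
\item \emph{Insertion.} If $I$ is free and $l<n$, there is one edge, of weight $1$, to $(l+1,I\cup\{l+1\},v)$.
\item \emph{Deletion.} If $I$ is not free, we find a short relation $\ve u$ on $I$ by Lemma~\ref{lem:free}. For each $i$ with $u_i\neq0$ and each term $\pm\ve y^{\ve e}$ of $P_i$, there is an edge of weight $\pm\ve z^{\ve e}/(1-\ve z^{\ve u})$ to $(l,I\setminus\{i\},v+\phi(\ve e))$.
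\end{itemize}
The graph is acyclic, and its sinks are the vertices $(n,I,v)$ with $I$ free. By \eqref{eq:pf}, the value of any other vertex is the weighted sum of the values of its successors. Hence $\Phi=\sum c_{I,v}[v]\Phi^I$, summed over the sinks, with $c_{I,v}$ as in (i). Property (ii) is clear.

It remains to show that $v\in\CW$ at every reachable vertex. Fix a path from the source and an index $j$. By \eqref{eq:tele}, a deletion has $e_j\ne0$ only if $j$ belongs to the current set and the deleted index is at most $j$. Just after the insertion of $j$, the current set has at most $b$ elements, by Lemma~\ref{lem:free}. All indices inserted later are larger than $j$. So at most $b$ deletions on the path have $e_j\ne0$, and the sum of their $e_j$ is at most $bh_j=(bj)^2$ in absolute value. Thus $v\in\CW$.

The graph therefore has at most $6(n+1)W^2$ vertices, each with at most $bh_n$ outgoing edges. By Proposition~\ref{prop:W} it is constructed in polynomial time. Taking the coefficient of $[g]$ in $\Phi=\sum c_{I,v}[v]\Phi^I$ gives \eqref{eq:elim}.
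\end{proof}

\section{Polyhedral computation of the free terms}\label{sec:cones}

Let $I$ be free and $d=|I|$. We identify $\Z^I$ with $\Z^d$ and put $\Gamma=\Lambda\cap\Z^I$, a lattice of index $D<2^b$. Each non-zero $\Phi^I_g$ is the generating function of the points of a coset of $\Gamma$ in the cone $\R^d_{\ge0}$.

By Lemma~\ref{lem:free}, $d<b$ and $b^{O(d)}$ is polynomial. The usual bound for Barvinok's decomposition \cite{Bar94} is $b^{O(d\log d)}$, which is not enough here. We keep his idea of a signed decomposition by short vectors, but we choose all the vectors at once, with a boundary condition as in Sperner's lemma. Following K\"oppe \cite{Koe}, we stop at cones of small index and avoid their boundaries by a generic shift.

\subsection{A signed decomposition of the orthant}

\begin{lemma}\label{lem:cones}
Let $1\le d<b$. In time $b^{O(d)}$ one can find at most $b^{d-1}$ non-singular $d\times d$ matrices $U$ and signs $\epsilon_U$ with the following properties.
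\begin{enumerate}[\rm(i)]
\item The columns of $U$ belong to $\Gamma$, are lexicographically positive, and have entries less than $2^b$ in absolute value.
\item $|\Gamma:U\Z^d|\le2^{d+1}d!$.
\item The identity of indicator functions $[\R^d_{\ge0}]=\sum_U\epsilon_U[U\R^d_{\ge0}]$ holds outside the hyperplanes spanned by the facets of the cones involved.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$ take $U=(D)$. Let $d\ge2$, and let $q$ be the integer with $D<2^q\le2D$, so that $1\le q\le b$. Consider the simplex $\Delta=\{\ve w\in\R^d_{\ge0}:\sum w_j=q\}$. The hyperplanes on which some sum $w_i+w_{i+1}+\dots+w_j$ of fewer than $d$ terms is an integer cut it into $q^{d-1}$ simplices with integer vertices. This is the Freudenthal triangulation. On each of its simplices, every coordinate varies by at most $1$.

Let $\ve w\in\Delta$ be an integer point. The box $\prod_j[0,2^{w_j})$ contains $2^q>D$ integer points, so two of them are congruent modulo $\Gamma$. Hence there is a lexicographically positive vector $\ve u(\ve w)\in\Gamma$ with
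$$|u_j(\ve w)|<2^{w_j}\qquad(1\le j\le d).$$
In particular, $w_j=0$ implies $u_j(\ve w)=0$. We find such a vector by solving $d$ integer programs in $d$ variables, one for each position of the first non-zero entry. By Kannan's algorithm \cite{Kan}, each takes time $d^{O(d)}b^{O(1)}$.

For a simplex of the triangulation with vertices $\ve w_1,\dots,\ve w_d$, let $U$ have the columns $\ve u(\ve w_1),\dots,\ve u(\ve w_d)$. We discard $U$ if it is singular. Otherwise, we let $\epsilon_U$ be the sign of $\det U\cdot\det(\ve w_1,\dots,\ve w_d)$. Property (i) is clear. If $\ve w$ is one vertex of the simplex, the entries in row $j$ of $U$ are less than $2^{w_j+1}$ in absolute value. So $|\det U|\le d!\,2^{q+d}\le2^{d+1}d!\,D$, which is (ii).

For (iii), note that the linear form $\lambda(\ve x)=\sum_j2^{-bj}x_j$ is positive on all $\ve u(\ve w)$. Let $H=\{\lambda=1\}$. Let $\psi\colon\Delta\to H$ be affine on each simplex and send each integer point $\ve w$ to $\ve u(\ve w)/\lambda(\ve u(\ve w))$. Let $\psi_0\colon\Delta\to H\cap\R^d_{\ge0}$ be the affine bijection that rescales each coordinate. Both maps send the facet $w_j=0$ into the hyperplane $x_j=0$, and so does the straight-line homotopy between them. Therefore $\psi$ and $\psi_0$ have the same topological degree at every $\ve x\in H$ without zero coordinates. For generic $\ve x$, these degrees are $\sum_U\epsilon_U[U\R^d_{\ge0}](\ve x)$ and $[\R^d_{\ge0}](\ve x)$.

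By homogeneity, the identity in (iii) holds at generic points with $\lambda>0$. Both sides vanish where $\lambda<0$. Since both sides are locally constant outside the facet hyperplanes, (iii) follows.
\end{proof}

Let $\theta=(2\,d!\,2^{bd})^{-1}$ and $\et=(\theta,\theta^2,\dots,\theta^d)$. The fractional part of a vector is taken coordinatewise.

\begin{corollary}\label{cor:cones}
For every $\ve s\in\Z^d$,
\begin{equation}\label{eq:cones}
\Phi^I_{\phi(\ve s)}=\sum_U\ \sum_{\ga\in\Gamma/U\Z^d}\frac{\epsilon_U\,\ve z^{\ve p}}{\prod_{\ve u}(1-\ve z^{\ve u})},\qquad
\ve p=U\bigl\{U^{-1}(\ve s+\ga+\et)\bigr\}-\et,
\end{equation}
where $\ve u$ runs over the columns of $U$. The pairs $(U,\ga)$ do not depend on $\ve s$ and can be listed in polynomial time.
\end{corollary}

\begin{proof}
Each hyperplane in (iii) has a non-zero integer normal vector $\ve h$ with entries at most $d!\,2^{bd}$ in absolute value. By the choice of $\theta$, we have $0<|\langle\ve h,\et\rangle|<1$. So (iii) holds at all points of $\Z^d+\et$. Also, an integer vector $\ve x$ is non-negative if and only if $\ve x+\et$ is.

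Evaluate (iii) at $\ve x+\et$, multiply by $\ve z^{\ve x}$, and sum over $\ve x\in\ve s+\Gamma$. The points $\ve x\in\ve s+\ga+U\Z^d$ with $\ve x+\et\in U\R^d_{\ge0}$ form the set $\ve p+U\N^d$. All the series converge near the point where $\ve z^{\ve x}=\e^{-\lambda(\ve x)}$. This proves \eqref{eq:cones}. The cosets $\ga$ are listed by means of the Smith normal form. The number of pairs is $b^{O(d)}$, by (ii).
\end{proof}

For $I=\emptyset$, we read the right side of \eqref{eq:cones} as the single term $1$.

\subsection{The dependence on $t$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:poset}, it suffices to compute the residue in \eqref{eq:Em} for one $f$. We take $G=\Z/f\Z$, so that $M\le V_k$, and we order the parts as in Lemma~\ref{lem:greedy}.

For a free set $I$, let $f_I$ be the greatest common divisor of $f$ and the $\alpha_i$, $i\in I$. Choose $\ve s_I\in\{0,\dots,f-1\}^I$ with $\langle\al,\ve s_I\rangle\equiv f_I\pmod f$. Represent each $v$ in \eqref{eq:elim} by an integer in $[0,f)$. The function $\Phi^I_{t-v}$ is zero unless $f_I$ divides $t-v$. The indicator of this condition is the step linear function
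$$\chi(t)=1-\Bigl\{\frac{t-v}{f_I}\Bigr\}-\Bigl\{\frac{v-t}{f_I}\Bigr\}.$$
When $\chi(t)=1$, the function $\Phi^I_{t-v}$ is given by \eqref{eq:cones} with $\ve s=\frac{t-v}{f_I}\ve s_I$. The coordinates of $\ve p=\ve p(t)$ are then step linear functions of $t$.

Some denominators in \eqref{eq:elim} and \eqref{eq:cones} may vanish at $z_j=\e^{\alpha_j\xi}$, as in Example~\ref{ex:rel} when $\alpha_3=\alpha_1+\alpha_2$. As in \cite{BBDDKV}, we deform the substitution. Every denominator has the form $1-\ve z^{\ve u}$, where $\ve u\neq\ve0$ and $|u_j|<R:=\max(2^b,bn^2)$. Let $\be=(R,R^2,\dots,R^n)$, so that $\langle\be,\ve u\rangle\ne0$, and substitute
$$z_j=\e^{(\alpha_j+\tau\beta_j)\xi}.$$
With $\kappa=\langle\al+\tau\be,\ve u\rangle$, we have
\begin{equation}\label{eq:series}
\frac{\tau\xi}{1-\ve z^{\ve u}}=\frac\tau\kappa\cdot\frac{\kappa\xi}{1-\e^{\kappa\xi}}\in\Q[[\tau,\xi]],
\end{equation}
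whether or not $\langle\al,\ve u\rangle=0$. On the other hand, $\Phi_t$ is a polynomial divided by $\prod_j(1-z_j^f)$. Since the $\alpha_j$ are positive, $\xi^n\Phi_t$ becomes an element of $\Q[[\tau,\xi]]$, in which we may set $\tau=0$. Consequently
\begin{equation}\label{eq:coef}
\res_{\xi=0}\xi^m\,\Phi_t(\e^{\alpha_1\xi},\dots,\e^{\alpha_n\xi})
=\text{coefficient of }\tau^n\xi^{N-m}\text{ in }(\tau\xi)^n\Phi_t .
\end{equation}

Each path contributing to $c_{I,v}$ has $n-|I|$ denominators, and each term of \eqref{eq:cones} has $|I|$. We give one factor $\tau\xi$ to each denominator and obtain
\begin{equation}\label{eq:final}
(\tau\xi)^n\Phi_t=\sum_{I,v,U,\ga}\chi(t)\,C(\tau,\xi)\,\e^{(l(t)+\tau l'(t))\xi}.
\end{equation}
In each term, $l(t)=\langle\al,\ve p(t)\rangle$ and $l'(t)=\langle\be,\ve p(t)\rangle$ are step linear. The series $C\in\Q[[\tau,\xi]]$ does not depend on $t$: it is $\epsilon_U(\tau\xi)^{n-|I|}c_{I,v}$ times $|I|$ series of the form \eqref{eq:series}. The number of terms is polynomial.

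By \eqref{eq:coef}, we need $C$ only modulo $(\tau^{n+1},\xi^n)$. We compute all the truncated series $(\tau\xi)^{n-|I|}c_{I,v}$ in one pass through the graph of Proposition~\ref{prop:elim}. This takes polynomially many arithmetic operations.

The numbers involved also have polynomial bit length. This is clear for the coefficients of each truncated edge weight, and hence for the product $Q$ of the denominators of all these coefficients. A path has at most $2n$ edges. So $Q^{2n}$ is a common denominator for all path sums, and the logarithm of the number of paths is polynomial. This bounds the numerators as well.

Expanding the exponential in \eqref{eq:final}, we obtain $E_m(t)$ in polynomial time as a rational linear combination of products
$$\chi(t)\,l(t)^i\,l'(t)^j,\qquad i+j\le N-m\le k.$$
Finally, $l$ and $l'$ are affine functions of the same $|I|$ fractional parts. Thus $l^il'^j$ expands into at most $(k+1)^{|I|}$ monomials. If $b\ge k$, this number is at most $b^{2|I|}\le W^2$.
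\end{proof}

\begin{remark}\label{rem:shift}
The output can be rewritten, with polynomial length, in terms of the unshifted functions $\{rt\}$ of \cite{BBDDKV}, provided brackets are not multiplied out. Let $r$ have denominator $q$ and let $0<s<1$. Then $\{rt+s\}$ equals $\{rt\}+s$ minus the indicator of the condition $\{rt\}\ge1-s$. For integer $t$, the threshold $1-s$ may be replaced by a dyadic fraction with $O(\log2q)$ digits. The $j$-th binary digit of $\{rt\}$ is $\delta_j=2\{2^{j-1}rt\}-\{2^jrt\}$. Let $X_j$ be the result of the comparison from digit $j$ on, with $X_j=1$ beyond the last digit of the threshold. Then $X_j=\delta_jX_{j+1}$ if the $j$-th digit of the threshold is $1$, and $X_j=\delta_j+(1-\delta_j)X_{j+1}$ if it is $0$. The indicator is $X_1$.
\end{remark}

\section{Consequences}

\subsection{Lists with few sums}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) We have already seen that $V_k\le(b+1)^k$.

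(b) Let $f\in\CG_{>N-k}(\al)$. If $f\le B$, there are at most $B$ residues. If $f>B$, then $f$ divides none of the $s$ small parts, so it divides all but at most $r$ of the others. In both cases the number of residues is at most $(nbB+1)(b+1)^r$.

(c) Take $b=L$. The number $V$ is at most the product of the corresponding numbers for the sublists, so we treat each sublist separately. If its parts are combinations of $r$ numbers with coefficients at most $B$ in absolute value, it has at most $(2nbB+1)^r$ sums.

Suppose next that $|A+A|\le K|A|$. We use Ruzsa's argument; see \cite[Chapters 2 and 6]{TV}. The Pl\"unnecke--Ruzsa inequality gives $|3A-A|\le K^4|A|$. The covering lemma then gives a set $X$ with $|X|\le K^4$ and $2A-A\subseteq X+A-A$. By induction, $hA-A\subseteq(h-1)X+A-A$, so $|hA|\le h^{K^4}|A|^2$ for $h\ge1$. The sums in question lie in $\bigcup_{h\le nb}hA$, which therefore has polynomial size.

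(d) Take $b=L$ and separate small parts from large ones, as Stearns and Hunt \cite{SH} do for the partition problem. At most $L/\lambda$ parts are $\ge2^\lambda$, so
$$V\le(L^22^\lambda+1)(L+1)^{L/\lambda}.$$
The choice $\lambda=\sqrt{L\log_2L}$ gives the first bound. For the second, let $b$ be arbitrary. Binary expansion of the $x_i$ gives $V\le\sigma^{\lceil\log_2(b+1)\rceil}$, and we have $\sigma>n$.
\end{proof}

\subsection{Several equations}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
We first bound the number of bases. Let $\sigma(A)$ be the number of subset sums of the columns. For a non-zero column $\ve a$, let $A/\ve a$ be the list of the other columns modulo $\R\ve a$. Then
$$\sigma(A)\ge\sigma(A\setminus\ve a)+\sigma(A/\ve a),$$
because adding $\ve a$ creates a new sum on each line parallel to $\ve a$ that already contains one. The number of linearly independent sets of columns satisfies the same recursion with equality, and both numbers are $1$ when all columns vanish. So there are at most $\sigma(A)\le V(A)$ independent sets. We list them by increasing size, and so obtain all bases $B$.

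Let $\et=(\theta,\dots,\theta^n)$, with $\theta>0$ rational and small. The polytope $P=\{\ve x:A\ve x=\ve c,\ \ve x\ge-\et\}$ contains exactly the integer points to be counted. Each coordinate of $A_B^{-1}(\ve c+A\et)$ is a non-zero polynomial in $\theta$, whose sign is that of its lowest non-zero coefficient. Hence $P$ is empty or simple, and its vertices correspond to the bases for which all these signs are positive. By Brion's theorem \cite{Bri}, the generating function of $P\cap\Z^n$ is the sum of the generating functions of the integer points of the tangent cones at the vertices.

Fix such a basis $B$, with complement $\bar B$. Let $G=\Z^r/A_B\Z^r$, and let the $a_j$, $j\in\bar B$, be the classes of the remaining columns. Then $|G|<2^b$ and $M\le V(A)$. The integer points of the tangent cone correspond to the $\ve x_{\bar B}\in\N^{\bar B}$ such that $\phi(\ve x_{\bar B})$ is the class of $\ve c$, through $\ve x_B=A_B^{-1}(\ve c-A_{\bar B}\ve x_{\bar B})$. We apply Proposition~\ref{prop:elim} and Corollary~\ref{cor:cones}. For each sink $(I,v)$, the Smith normal form either gives $\ve s\in\Z^I$ with $\phi(\ve s)=\ve c-v$ or shows that $\Phi^I_{\ve c-v}=0$.

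We now weight each point $\ve x$ by $\e^{\langle\be,\ve x\rangle\xi}$. A denominator $1-\ve z^{\ve u}$ becomes $1-\e^{\langle\be,\tilde{\ve u}\rangle\xi}$, where $\tilde{\ve u}=(-A_B^{-1}A_{\bar B}\ve u,\ve u)$ is a non-zero integer vector of polynomial bit length. We take $\beta_j=R^j$, with $R$ larger than the absolute values of all entries of all these vectors, for all $B$. Then no denominator vanishes identically. The required number is the constant term in $\xi$ of the sum over the vertices. The poles have order at most $n$, so we compute it with truncated series, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Summary of the algorithm and final remarks}

Given $\al$, $b$ and $k$, the algorithm runs as follows.
\begin{enumerate}[\bf 1.]
\item List $\CG_{>N-k}(\al)$ by factor refinement, and compute $\mu$. Carry out Steps 2--4 for each $f$ in this set.
\item Order the parts greedily by the growth of their subset sums modulo $f$.
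\item Insert the parts one at a time. Whenever a short relation appears, remove a denominator by \eqref{eq:pf}, and collect the terms with the same set and the same residue.
\item Apply \eqref{eq:cones} to each remaining free set, and extract the coefficients \eqref{eq:coef}.
\item Add the contributions according to \eqref{eq:Em}.
\end{enumerate}

We have not tried to make the absolute exponent small, and we have not implemented the algorithm.

The range $0\le x_i\le b$ in the definition of $V_k$ can be shortened to $0\le x_i\le b^\varepsilon$ for any fixed $\varepsilon>0$. By \eqref{eq:digits}, this multiplies the exponent by $O(1/\varepsilon)$. For the range $0\le x_i\le1$ we obtain only the quasi-polynomial bound of Corollary~\ref{cor:main}(d). A polynomial bound for that range would compute every denumerant in time $2^{O(N)}b^{O(1)}$. We prove no lower bounds in this paper.

\begin{thebibliography}{99}

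\bibitem{BDS} E.~Bach, J.~Driscoll and J.~Shallit, \emph{Factor refinement}, J. Algorithms \textbf{15} (1993), 199--222.

\bibitem{BBDDKV} V.~Baldoni, N.~Berline, J.~A. De~Loera, B.~E. Dutra, M.~K\"oppe and M.~Vergne, \emph{Coefficients of Sylvester's denumerant}, Integers \textbf{15} (2015), A11; arXiv:1312.7147.

\bibitem{BBDKV} V.~Baldoni, N.~Berline, J.~A. De~Loera, M.~K\"oppe and M.~Vergne, \emph{Computation of the highest coefficients of weighted Ehrhart quasi-polynomials of rational polyhedra}, Found. Comput. Math. \textbf{12} (2012), 435--469.

\bibitem{Bar94} A.~Barvinok, \emph{A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed}, Math. Oper. Res. \textbf{19} (1994), 769--779.

\bibitem{Bar06} A.~Barvinok, \emph{Computing the Ehrhart quasi-polynomial of a rational simplex}, Math. Comp. \textbf{75} (2006), 1449--1466.

\bibitem{Bri} M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

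\bibitem{DDHSW} D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt and K.~W\k{e}grzycki, \emph{A simple algorithm for counting solutions to integer programs}, arXiv:2610.19200.

\bibitem{DRW} A.~Dhar, T.~Randolph and K.~W\k{e}grzycki, \emph{Integer programming with polyhedral constraints on the image}, arXiv:2611.17311.

\bibitem{ES} F.~Eisenbrand and G.~Shmonin, \emph{Carath\'eodory bounds for integer cones}, Oper. Res. Lett. \textbf{34} (2006), 564--568.

\bibitem{EH} P.~Erd\H os and H.~Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{Kan} R.~Kannan, \emph{Minkowski's convex body theorem and integer programming}, Math. Oper. Res. \textbf{12} (1987), 415--440.

\bibitem{KGM} N.~Y. Kasyanov, D.~V. Gribanov and D.~S. Malyshev, \emph{Counting in Delta-modular polyhedra: a linear-in-Delta algorithm}, arXiv:2612.33159.

\bibitem{Koe} M.~K\"oppe, \emph{A primal Barvinok algorithm based on irrational decompositions}, SIAM J. Discrete Math. \textbf{21} (2007), 220--236.

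\bibitem{RW} T.~Randolph and K.~W\k{e}grzycki, \emph{Parameterized algorithms on integer sets with small doubling: integer programming, subset sum and $k$-SUM}, arXiv:2407.18228.

\bibitem{Shk} I.~D. Shkredov, \emph{Additive dimension and the growth of sets}, arXiv:2205.07296.

\bibitem{SH} R.~E. Stearns and H.~B. Hunt III, \emph{Power indices and easier hard problems}, Math. Systems Theory \textbf{23} (1990), 209--225.

\bibitem{SV} A.~Szenes and M.~Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. \textbf{30} (2003), 295--342.

\bibitem{TXZ} J.~Tang, G.~Xin and Z.~Zhang, \emph{Arithmetic complexity of evaluating Aardal--Lenstra denumerants via constant term method}, arXiv:2607.11477.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{VW} S.~Verdoolaege and K.~Woods, \emph{Counting with rational generating functions}, J. Symbolic Comput. \textbf{43} (2008), 75--91.

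\bibitem{XZ23} G.~Xin and C.~Zhang, \emph{An algebraic combinatorial approach to Sylvester's denumerant}, arXiv:2312.01569.

\bibitem{XZ24} G.~Xin and C.~Zhang, \emph{A polynomial time algorithm for Sylvester waves when entries are bounded}, arXiv:2406.18975.

\bibitem{XZZ} G.~Xin, C.~Zhang and Z.~Zhang, \emph{A polynomial time algorithm for almost bounded denumerant}, arXiv:2608.14985.

\end{thebibliography}

\end{document}
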